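\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label={\rm(\alph*)},ref={\rm(\alph*)}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Hdg}{Hdg}
\DeclareMathOperator{\MU}{MU}

\title{Smooth subvarieties of Jacobians near the middle dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $c\geq 2$, we show that the minimal class $\theta^c/c!$ on a very general Jacobian of dimension $n$ is not an integral linear combination of classes of smooth subvarieties if $n>3c$ or if $n\geq 2c+4\log_2(c+1)$. The second bound is optimal up to its logarithmic term. We find the exact threshold when $c$ is a power of $2$, where it is $n=2c+2$, and when $c=3$, where it is $n=10$. The main tool is Adams' integrality theorem for the Chern character.
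\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective complex variety of dimension $n$. Call a class in $H^{2c}(X,\Z)$ \emph{smoothable} if it is a $\Z$-linear combination of classes of smooth subvarieties of $X$. Borel and Haefliger \cite{BH} asked whether all algebraic classes are smoothable. Koll\'ar and Voisin \cite{KV} proved that this is so when $n<2c$, and Huang \cite{Huang} extended their theorem to algebraic cobordism. Counterexamples with $n\geq 2c$ appear in \cite{HRT,Debarre,Benoist,BD}.

Suppose now that $(X,\theta)$ is the Jacobian of a curve $C$ of genus $n\geq c$. By Poincar\'e's formula, the minimal class $\frac{\theta^c}{c!}$ is the class of the subvariety $W_{n-c}(C)\subset X$. If $C$ is general and $n\leq 2c+1$, this subvariety is smooth, because $C$ carries no pencil of degree $n-c$ (see \cite[Chapters~IV and~V]{ACGH}). For larger $n$ it is singular, which leads to the following problem.

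\begin{quest}\label{question}
For which pairs $(c,n)$ is the class $\frac{\theta^c}{c!}$ smoothable on a very general Jacobian of dimension $n$?
\end{quest}

Only the case $c\geq 2$ is of interest. Debarre \cite{Debarre} showed that the class is not smoothable if $c=2$ and $n\geq 7$. Benoist and Debarre \cite[Theorem~1.2]{BD} reached the same conclusion under the two hypotheses
\[
\alpha(c+\alpha(c))>\alpha(c)\qquad\text{and}\qquad n\geq 4c-2,
\]
where $\alpha$ is the sum of the binary digits. They also treated the case $c=4$, $n\geq 12$. On a very general principally polarized abelian variety, minimal classes are now known to be nonalgebraic in most cases \cite{EGFS,ES}, but these results do not apply to Jacobians.

Our main theorem removes the arithmetic hypothesis on $c$, and replaces $4c-2$ with a bound that is asymptotic to $2c$.

\begin{thm}[Theorems~\ref{thlog} and~\ref{th3c}]\label{main}
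Let $(X,\theta)$ be a very general complex Jacobian of dimension $n$. Let $c\geq 2$ be an integer such that
\[
n\geq\min\big(3c+1,\ 2c+4\log_2(c+1)\big).
\]
Then the class of every smooth subvariety of codimension $c$ of $X$ is an even multiple of $\frac{\theta^c}{c!}$. In particular, the algebraic classes $\lambda\frac{\theta^c}{c!}$ with $\lambda$ odd are not smoothable.
\end{thm}

As the conclusion fails for $n\leq 2c+1$, only the logarithmic term can be improved when $c$ is large. The condition $n>3c$ is the one in Hartshorne's conjecture on complete intersections \cite{Hartshorne}.

One might expect $\frac{\theta^c}{c!}$ to be smoothable exactly when $W_{n-c}(C)$ is smooth. This is true for infinitely many $c$, but false for $c=3$.

\begin{thm}[Theorems~\ref{thpower} and~\ref{ththree}]\label{mainsharp}
Let $(X,\theta)$ be a very general complex Jacobian of dimension $n\geq c$.
\begin{enumerate}
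\item If $c\geq 2$ is a power of $2$, then $\frac{\theta^c}{c!}$ is smoothable if and only if $n\leq 2c+1$.
\item If $c=3$, the group of smoothable classes in $H^6(X,\Z)$ is generated by $\frac{\theta^3}{3!}$ if $n\leq 9$, and by $\theta^3$ if $n\geq 10$.
\end{enumerate}
\end{thm}

The case $c=3$ was explicitly left open in \cite{BD}. Theorems~\ref{main} and~\ref{mainsharp} together contain \cite[Theorem~1.2]{BD}. They fall short of a full answer to Question~\ref{question}: for each $c\geq 5$ that is not a power of $2$, some values of $n$ remain undecided. There are fewer than $4\log_2(c+1)$ of them, and the first is $2c+2$.

Our method also applies to odd primes and to prime powers.

\begin{thm}[Theorem~\ref{thindex}]\label{mainindex}
Fix $0<\varepsilon\leq 2$. On a very general complex Jacobian of dimension $n\geq(2+\varepsilon)c$, the smoothable classes have index at least $(c!)^{\varepsilon/4-o(1)}$ in $\Z\frac{\theta^c}{c!}$ as $c\to\infty$.
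\end{thm}

As in \cite{Debarre,BD}, we start from Sommese's Barth--Lefschetz theorem and from the self-intersection formula for a smooth subvariety $Y\subset X$ with normal bundle $N$. In \cite{BD}, the hypothesis $n\geq 4c-2$ guarantees that all the Chern classes of $N$ come from $X$. When $n$ is close to $2c$, this is only known for the first few. Our observation is that these few suffice to find a topological $K$-theory class $E$ on $X$ that agrees with $N$ on a skeleton of $Y$. By a theorem of Adams, the Chern classes of $N$ and of $E$ are then \emph{congruent} in an exponentially larger range of degrees. The Chern classes of $E$ are explicit, and this gives the logarithmic bound. The topological input is collected in Section~\ref{secChern} and applied in Section~\ref{secAb}.

In Section~\ref{secThree}, we study codimension $3$ cycles, which we smooth by means of Pfaffian loci when $n\leq 9$. In Section~\ref{secLow}, we deal with the six remaining values of $c$ for which the bound $3c+1$ requires a separate argument. The obstructions in both sections use the integrality of the Chern character on a torus, as in \cite[Section~4]{BD}.

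\subsection*{Conventions}
For a prime $p$, we let $v_p$ be the $p$-adic valuation and $\sigma_p(m)$ the sum of the digits of $m$ in base $p$, so that $\alpha=\sigma_2$. We use Legendre's formula $v_p(m!)=\frac{m-\sigma_p(m)}{p-1}$ and its consequence $v_2\binom{2c}{c}=\alpha(c)$. A rational cohomology class is \emph{integral} (resp.\ \emph{$p$-integral}) if it lifts to cohomology with coefficients in $\Z$ (resp.\ $\Z_{(p)}$). Characteristic classes are taken in rational cohomology unless we reduce them modulo $2$. We write $K^0$ for complex topological $K$-theory.

\section{Congruences of Chern classes}\label{secChern}

\subsection{Bundles that are trivial on a skeleton}

The divisibility of Chern classes on the connective covers of $\mathrm{BU}$ was studied by Stong \cite{Stong} and Singer \cite{Singer}. The estimate we need follows directly from Adams' theorem.

\begin{prop}\label{Adams}
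Let $Z$ be a finite CW complex, let $r\geq 0$, and let $\xi\in K^0(Z)$. Assume that $H^{2j}(Z,\Z)$ is torsion-free and $\ch_j(\xi)=0$ for $0\leq j\leq r$. Let $p$ be a prime.
\begin{enumerate}
\item\label{Aa} For $j>r$, the class $p^{\lfloor (j-r-1)/(p-1)\rfloor}\ch_j(\xi)$ is $p$-integral. In particular, $\ch_{r+1}(\xi)$ is integral.
\item\label{Ab} Let $M,J\geq 1$ be integers such that $r\geq \sigma_p(j-1)+(p-1)M$ whenever $r<j\leq J$. Then $p^{-M}c_j(\xi)$ is $p$-integral for $1\leq j\leq J$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_q\subset K^0(Z)$ be the kernel of the restriction to the $(2q-1)$-skeleton. The group $K_q/K_{q+1}$ is a subquotient of $H^{2q}(Z,\Z)$, and any representative of the class of $\eta\in K_q$ has image $\ch_q(\eta)$ in rational cohomology \cite[Section~2]{AH}. Our hypotheses therefore imply, by induction, that $\xi\in K_{r+1}$. So $\xi$ comes from the $(2r+1)$-connected complex obtained by collapsing the $(2r+1)$-skeleton of $Z$. Adams' theorem \cite[Theorem~1]{Adams} states that on a $(2q-1)$-connected complex, the class $\big(\prod_p p^{\lfloor s/(p-1)\rfloor}\big)\ch_{q+s}$ of a stable bundle is integral for all $s\geq 0$. Taking $q=r+1$ proves~\ref{Aa}.

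For $r<j\leq J$, Legendre's formula gives
\begin{equation}\label{Legendre}
v_p((j-1)!)-\Big\lfloor\frac{j-r-1}{p-1}\Big\rfloor\geq\frac{r-\sigma_p(j-1)}{p-1}.
\end{equation}
Hence $p^{-M}(j-1)!\ch_j(\xi)$ is $p$-integral. Assertion~\ref{Ab} now follows from the identity
\begin{equation}\label{Newton}
c(\xi)=\exp\Big(\sum_{j\geq 1}(-1)^{j-1}(j-1)!\,\ch_j(\xi)\Big),
\end{equation}
since $v_p(p^{Ml}/l!)\geq Ml-(l-1)\geq M$ for all $l\geq 1$.
\end{proof}

\subsection{Exponentials of power series}

The next lemma will control Chern classes on a Jacobian. It is a simple case of the truncated versions of Dwork's lemma, for which see \cite{KM}.

\begin{lem}\label{series}
Let $p$ be a prime and let $\beta_1,\beta_2,\ldots\in\Z_{(p)}$. Define $e_j\in\Q$ by
\[
\sum_{j\geq 0}e_j\frac{t^j}{j!}=\exp\Big(\sum_{i\geq 1}\beta_i\frac{t^i}{i}\Big).
\]
Then $e_j\in\Z_{(p)}$ for all $j$, and the following hold.
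\begin{enumerate}
\item\label{sa} For $k\geq 1$, one has $p\mid e_{kp}$ if and only if $p\mid e_p$.
\item\label{sb} If $p\mid e_p$, then $2v_p(e_j)\geq\lfloor j/p\rfloor$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
The polynomial $P=\sum_{l<p}e_lt^l/l!$ has coefficients in $\Z_{(p)}$ and constant term $1$, so $P'/P\in\Z_{(p)}[[t]]$. Our series is thus equal to $P\cdot\exp(\sum_{i\geq p}\gamma_it^i/i)$ for some $\gamma_i\in\Z_{(p)}$. Expanding, we get
\[
e_j=\sum\frac{j!}{l!\prod_i (i!)^{m_i}m_i!}\;e_l\prod_{i\geq p}\big((i-1)!\,\gamma_i\big)^{m_i},
\]
where the sum runs over the decompositions $j=l+\sum_{i\geq p}im_i$ with $0\leq l<p$. The fraction counts set partitions, so it is an integer. Hence $e_j\in\Z_{(p)}$.

For $i>p$, one has $v_p((i-1)!)\geq\lfloor\frac{i-1}{p}\rfloor\geq\frac{i}{2p}$. It follows that $e_{kp}\equiv\frac{(kp)!}{p^kk!}\gamma_p^k\pmod p$. As $\frac{(kp)!}{p^kk!}$ is prime to $p$, this proves~\ref{sa}. If $p\mid e_p$, then $p\mid\gamma_p$, and each term of the sum has valuation at least $\frac{j-l}{2p}\geq\frac{j-p+1}{2p}$. This proves~\ref{sb}.
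\end{proof}

\subsection{The top Segre number in degree a power of $2$}

Let $\MU_*$ be the complex cobordism ring. Let $s_c\colon\MU_{2c}\to\Z$ be the Chern number given by the $c$-th Chern class of the stable normal bundle. For $c\geq 1$, the values of $s_c$ are even, and its values on decomposable elements are divisible by $4$. This is due to Rees and Thomas \cite{RT}; see \cite[Lemma~2.4(c)]{BD}.

\begin{lem}\label{Segre}
Let $c\geq 2$ be a power of $2$, and let $x\in\MU_{2c}$. If the Chern number $c_1^c(x)$ is even, then $s_c(x)$ is divisible by $4$.
\end{lem}

\begin{proof}
Let $\nu_c$ be the Chern number given by the sum of the $c$-th powers of the Chern roots. It vanishes on decomposable elements. By Milnor's theorem \cite[Chapter~VII]{StongNotes}, one has $\MU_*=\Z[u_1,u_2,\ldots]$ with $u_i\in\MU_{2i}$, where $\nu_i(u_i)=\pm p$ if $i+1$ is a power of a prime $p$, and $\nu_i(u_i)=\pm1$ otherwise. As $c+1$ is odd, so is $\nu_c(u_c)$.

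Write $x=mu_c+x'$ with $x'$ decomposable. Since $c$ is a power of $2$, one has $\nu_c\equiv c_1^c\pmod 2$, so $m$ is even. Both terms of $s_c(x)=ms_c(u_c)+s_c(x')$ are then divisible by $4$.
\end{proof}

\section{Smooth subvarieties of abelian varieties}\label{secAb}

\subsection{Approximating the normal bundle}\label{setup}

Let $(X,\theta)$ be a principally polarized complex abelian variety of dimension $n$. Set $\theta_k=\frac{\theta^k}{k!}$. These classes are integral, they are primitive for $k\leq n$, and $\theta_k\theta_l=\binom{k+l}{k}\theta_{k+l}$. We assume that
\begin{equation}\label{Hodge}
\Hdg^{2k}(X,\Z)=\Z\,\theta_k\quad\text{for all }k\geq 0.
\end{equation}
This holds for a very general Jacobian \cite[Theorem~17.5.1]{BL}.

Let $f\colon Y\to X$ be the inclusion of a smooth subvariety of codimension $c\geq 2$, with normal bundle $N$. Write its class as $f_*1=a\theta_c$ with $a\in\Z$. We fix an integer $r\geq 1$ such that
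\[
n\geq 2c+2r.
\]
The self-intersection formula reads
\begin{equation}\label{self}
c_c(N)=af^*\theta_c,\qquad\text{hence}\qquad f_*c_c(N)=\tbinom{2c}{c}a^2\theta_{2c}.
\end{equation}
The ring $H^*(X,\Z/2)$ is generated by degree $1$ classes of square zero, so the total Steenrod square acts on it as the identity. Thom's formula $\Sq(f_*y)=f_*(\Sq(y)\,w(N))$ therefore gives
\begin{equation}\label{Steenrod}
f_*\big(\Sq(y)\,c(N)\big)=f_*y\quad\text{for all }y\in H^*(Y,\Z/2).
\end{equation}
Finally, as $X$ is a torus, the Chern character maps $K^0(X)$ isomorphically onto $H^{\mathrm{even}}(X,\Z)$ (see \cite[Lemma~4.1]{BD}).

\begin{prop}\label{approx}
There exist $b_1,\ldots,b_r\in\Z$ and $E\in K^0(X)$ with $\ch(E)=c+\sum_{j=1}^rb_j\theta_j$ such that $Y$, $r$ and $\xi:=N-f^*E$ satisfy the hypotheses of Proposition~\ref{Adams}.
\end{prop}

\begin{proof}
By \eqref{Hodge}, the abelian variety $X$ has Picard number $1$, so it is simple. Sommese's theorem \cite[Corollary~3.5 and (3.6.1)]{Sommese} then shows that the pair $(X,Y)$ is $(n-2c+1)$-connected, as in the proof of \cite[Proposition~3.5]{BD}. Consequently, $f^*\colon H^{2j}(X,\Z)\to H^{2j}(Y,\Z)$ is an isomorphism of Hodge structures for $j\leq r$. In particular, these groups are torsion-free.

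Let $1\leq j\leq r$, and suppose that $\ch_i(N)=b_if^*\theta_i$ with $b_i\in\Z$ for $1\leq i<j$. Choose $E'\in K^0(X)$ with $\ch(E')=c+\sum_{1\leq i<j}b_i\theta_i$. Proposition~\ref{Adams}\ref{Aa}, applied with $j-1$ in place of $r$, shows that $\ch_j(N)=\ch_j(N-f^*E')$ is integral. Being a Hodge class, it is equal to $b_jf^*\theta_j$ for some $b_j\in\Z$. We conclude by induction on $j$.
\end{proof}

We keep $E$ and $\xi$ from now on. By \eqref{Newton}, one has $c(E)=\sum_je_j\theta_j$, where
\[
\sum_{j\geq 0}e_j\frac{t^j}{j!}=\exp\Big(\sum_{i=1}^r(-1)^{i-1}b_i\frac{t^i}{i}\Big).
\]
Lemma~\ref{series} applies to these numbers at every prime. They are thus integers, with $e_1=b_1$ and $e_2=b_1^2-b_2$.

The Chern classes of $\xi$ are Hodge classes. For $0\leq j\leq n-c$, we may therefore write $f_*c_j(\xi)=g_j\theta_{c+j}$, with $g_0=a$ and $g_1=\cdots=g_r=0$. Since $c(N)=f^*c(E)\,c(\xi)$, the projection formula yields
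\begin{equation}\label{push}
f_*c_j(N)=\Big(\tbinom{c+j}{c}ae_j+\sum_{l=r+1}^j\tbinom{c+j}{j-l}e_{j-l}\,g_l\Big)\theta_{c+j}.
\end{equation}
Combining this identity with Proposition~\ref{Adams}\ref{Ab}, we obtain our basic congruence.

\begin{prop}\label{cong}
Let $p$ be a prime. Let $M\geq 1$ and $1\leq J\leq n-c$ be integers such that $r\geq\sigma_p(j-1)+(p-1)M$ whenever $r<j\leq J$. Then
\[
f_*c_j(N)\equiv\tbinom{c+j}{c}ae_j\,\theta_{c+j}\pmod{p^M}\qquad\text{for all }j\leq J.
\]
\end{prop}

\subsection{The logarithmic bound}

\begin{lem}\label{e2}
Let $i\geq 1$ be the smallest positive integer such that $2^i$ does not appear in the binary expansion of $c$. If $r\geq i+1$ and $a$ is odd, then $e_j$ is even for all $j\geq 2$.
\end{lem}

\begin{proof}
Set $J=2^i$. By minimality of $i$, one has $J\leq c+2\leq n-c$. As $\alpha(j-1)\leq i$ for $j\leq J$, Proposition~\ref{cong} applies with $p=2$ and $M=1$. The class $f_*c_J(N)$ is even, by \eqref{Steenrod} with $y=1$. The integer $\binom{c+J}{c}$ is odd, since adding $J$ to $c$ in base $2$ causes no carry. Hence $e_J$ is even. By Lemma~\ref{series}, so is $e_2$, and so are all the $e_j$ with $j\geq 2$.
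\end{proof}

\begin{thm}\label{thlog}
Let $(X,\theta)$ be a very general complex Jacobian of dimension $n$, and let $c\geq 2$. Assume that
\begin{equation}\label{bound}
n\geq 2c+2\alpha(c)+2\lfloor\log_2c\rfloor+2,
\end{equation}
which is the case if $n\geq 2c+4\log_2(c+1)$. Then the class of every smooth subvariety of codimension $c$ of $X$ is an even multiple of $\frac{\theta^c}{c!}$.
\end{thm}

\begin{proof}
Set $\ell=\lfloor\log_2c\rfloor$ and $r=\alpha(c)+\ell+1$, and suppose that $a$ is odd. The integer $i$ of Lemma~\ref{e2} is at most $\ell+1$, so $e_c$ is even. Since $\alpha(j-1)\leq\ell$ for $j\leq c$, Proposition~\ref{cong} applies with $p=2$, $J=c$ and $M=\alpha(c)+1$. In view of \eqref{self}, it shows that
\[
\tbinom{2c}{c}\,a(a-e_c)\equiv 0\pmod{2^{\alpha(c)+1}}.
\]
This is absurd, because the left side has valuation $\alpha(c)$.

To compare the two bounds, note that $c+1\geq 2^\ell+2^{\alpha(c)-1}$. The inequality of arithmetic and geometric means gives $(c+1)^2\geq 2^{r}$.
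\end{proof}

\subsection{Powers of $2$}

\begin{thm}\label{thpower}
Let $c\geq 2$ be a power of $2$, and let $(X,\theta)$ be a very general complex Jacobian of dimension $n\geq c$. For $\lambda$ odd, the class $\lambda\frac{\theta^c}{c!}$ is smoothable if and only if $n\leq 2c+1$.
\end{thm}

\begin{proof}
If $n\leq 2c+1$, the subvariety $W_{n-c}(C)$ is smooth. Assume that $n\geq 2c+2$, and use the notation of Section~\ref{setup} with $r=1$. We must show that $a$ is even.

A symplectic basis of $H_1(X,\Z)$ provides an oriented real subtorus $S\subset X$ of real dimension $4c$ with $\int_S\theta_{2c}=1$. After a general translation, $S$ is transverse to $Y$. The closed manifold $\Sigma=Y\cap S$ has real dimension $2c$, and its normal bundle in the parallelizable manifold $S$ is $N|_\Sigma$. It is thus stably almost complex, with stable normal bundle $N|_\Sigma$, and $\int_\Sigma y=\int_Sf_*y$ for all $y\in H^{2c}(Y,\Z)$.

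Since $c_1(N)=b_1f^*\theta$, the Chern number $c_1^c(\Sigma)=ab_1^c\,(2c)!/c!$ is even. By Lemma~\ref{Segre} and \eqref{self}, the number $s_c(\Sigma)=\binom{2c}{c}a^2$ is divisible by $4$. As $v_2\binom{2c}{c}=1$, the integer $a$ is even.
\end{proof}

\subsection{Other primes}

\begin{thm}\label{thindex}
Let $(X,\theta)$ be a very general complex Jacobian of dimension $n\geq 2c+2r$, with $c\geq 2$ and $r\geq 1$. If $a\frac{\theta^c}{c!}$ is smoothable, then for every prime $p\leq c$,
\begin{equation}\label{index}
2v_p(a)\geq\min\Big(\Big\lfloor\frac cp\Big\rfloor,\ \Big\lfloor\frac{r}{p-1}\Big\rfloor-2\lfloor\log_p(3c)\rfloor-1\Big).
\end{equation}
In particular, if $0<\varepsilon\leq 2$ is fixed and $n\geq(2+\varepsilon)c$, the smoothable classes have index at least $(c!)^{\varepsilon/4-o(1)}$ in $\Z\frac{\theta^c}{c!}$ as $c\to\infty$.
\end{thm}

\begin{proof}
We may assume that $a\theta_c$ is the class of a smooth subvariety. Set $L=\lfloor\log_p(3c)\rfloor$ and $M=\lfloor\frac r{p-1}\rfloor-L-1$. The second entry of the minimum is $M-L$, so we may assume that $M>L$. Then $r\geq p$.

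Let $J$ be the least multiple of $p$ greater than $c$. Then $c+J\leq 2c+p\leq\min(3c,n)$. An integer $m\leq 3c$ has at most $L+1$ digits in base $p$, so that $\sigma_p(m)\leq(p-1)(L+1)$ and $v_p\binom mk\leq L$ for $0\leq k\leq m$. Proposition~\ref{cong} therefore applies. Using $c_J(N)=0$ and \eqref{self}, we obtain
\[
ae_J\equiv 0\qquad\text{and}\qquad a(a-e_c)\equiv 0\pmod{p^{M-L}}.
\]
If $p\nmid e_J$, the first congruence proves \eqref{index}. Otherwise, $2v_p(e_c)\geq\lfloor c/p\rfloor$ by Lemma~\ref{series}, and we are done if $v_p(a)\geq v_p(e_c)$. In the remaining case, $v_p(a-e_c)=v_p(a)$, and the second congruence gives $2v_p(a)\geq M-L$.

For the last assertion, take $r=\lfloor\varepsilon c/2\rfloor\leq c$. The right side of \eqref{index} is at least $\frac rp-2\log_p(3c)-2$. The estimates of Mertens and Chebyshev show that, for $a\neq 0$,
\[
2\log|a|\geq r\sum_{p\leq c}\frac{\log p}{p}-4\sum_{p\leq c}\log(3c)=\frac{\varepsilon}{2}\,c\log c-O(c).\qedhere
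\]
\end{proof}

\begin{rems}\leavevmode
\begin{enumerate}[(i),wide]
\item All the obstructions in this article hold for any principally polarized abelian variety satisfying \eqref{Hodge}. By \cite[Remarks~3.8(i)]{BD}, this includes some Jacobians defined over $\overline{\Q}$.
\item The proof of Theorem~\ref{thpower} does not extend to all $c$. For instance, the almost complex manifold $\mathbb S^6\times\mathbb S^6$ has $c_1=c_2=0$, while its Segre number $s_6=4$ divides $\binom{12}{6}$.
\end{enumerate}
\end{rems}

\section{Codimension 3 cycles}\label{secThree}

\subsection{Pfaffian loci}

Degeneracy loci of skew-symmetric maps are a classical source of smooth subvarieties of codimension $3$ (see \cite{Okonek}). We use them in the way Kleiman \cite{Kleiman} uses determinantal loci.

\begin{prop}\label{Pfaffian}
Let $(X,\theta)$ be the Jacobian of any smooth projective complex curve $C$ of genus $n$, with $3\leq n\leq 9$. Then $\frac{\theta^3}{3!}$ is smoothable.
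\end{prop}

\begin{proof}
Let $V$ be an algebraic vector bundle of odd rank at least $3$ on $X$. Let $\mathcal L$ be a line bundle of class $m\theta$, with $m$ so large that $\bigwedge^2V\otimes\mathcal L$ is globally generated. A general section is a skew-symmetric map $V^\vee\to V\otimes\mathcal L$ that is transverse to the stratification by the rank. Skew-symmetric matrices of odd size have odd corank, and those of corank $k$ form a smooth locus of codimension $\binom k2$. As $n<\binom52$, the corank is everywhere $1$ or $3$. The locus $D(V,m)$ where it equals $3$ is thus closed, and it is smooth of pure codimension $3$ or empty.

By the formula of Harris and Tu \cite{HT}, the class of $D(V,m)$ is the class $c_1c_2-c_3=\frac13\ch_1^3-2\ch_3$ of the formal twist $V\otimes\mathcal L^{1/2}$, whose Chern character is $\ch(V)e^{m\theta/2}$.

Let $Z\subset X$ be a subvariety of codimension at least $2$. Write $[\mathcal O_Z]=[V_1]-[V_0]$ in the Grothendieck group of algebraic vector bundles. The bundles $V_0$ and $V_1$ have the same rank and the same first Chern class. After adding a trivial bundle to both, we may assume that this rank is odd and at least $3$. For all $m\gg0$, the class
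\[
[D(V_0,m)]-[D(V_1,m)]=2\ch_3(\mathcal O_Z)+m\theta\cdot\ch_2(\mathcal O_Z)
\]
is then smoothable. This computation in rational cohomology suffices, as $H^6(X,\Z)$ is torsion-free.

Taking $Z=W_{n-3}(C)$ shows that $2\theta_3$ is smoothable. Taking $Z=W_{n-2}(C)$ and two consecutive values of $m$ shows that $\theta\cdot\theta_2=3\theta_3$ is smoothable. Hence so is $\theta_3$.
\end{proof}

\subsection{The Riemann--Roch obstruction}

We return to the setting of Section~\ref{setup}. Consider the inverse of the Todd class,
\begin{equation}\label{Todd}
T=\td^{-1}=\exp\Big(-\frac{\ch_1}{2}+\frac{\ch_2}{12}-\frac{\ch_4}{120}+\frac{\ch_6}{252}-\frac{\ch_8}{240}+\cdots\Big),
\end{equation}
where the omitted terms are multiples of the $\ch_{2j}$ with $j\geq5$. For $\eta\in K^0(Y)$, the differentiable Riemann--Roch theorem \cite{AHRR} states that $f_*(\ch(\eta)T(N))$ is the Chern character of an element of $K^0(X)$. As $X$ is a torus,
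\begin{equation}\label{RR}
f_*\big(\ch(\eta)\,T(N)\big)\text{ is integral for all }\eta\in K^0(Y).
\end{equation}

\begin{prop}\label{six}
If $c=3$ and $n\geq 10$, then $a$ is divisible by $6$.
\end{prop}

\begin{proof}
Take $r=2$, and set $A=e_1$, $B=e_2/2$ and $C=a/6$. By \eqref{self}, one has $c(N)=f^*(1+A\theta+B\theta^2+C\theta^3)$. Let $x_1,x_2,x_3\in\C$ be the roots of $F(t)=t^3-At^2+Bt-C$. By \eqref{RR}, the class $f_*T(N)=\prod_i(1-e^{-x_i\theta})$ is integral. Looking at the coefficients of the $\theta_k$, we deduce that
\[
P(A)-\sum_iP(A-x_i)+\sum_iP(x_i)-P(0)\in\Z
\]
for every $P\in\Z[t]$ of degree at most $10$. Take $P=t^{j+1}(t-A)^j$ and set $w_i=x_i(x_i-A)$. We find that $q_j:=\sum_i(2x_i-A)w_i^j$ is an integer for $1\leq j\leq 4$.

Using $x_iw_i=C-Bx_i$, one computes $q_0=-A$, $q_1=6C$ and $q_2=2A^2C-10BC$. With $w=t(t-A)$, one has $-F(t)F(A-t)=w(w+B)^2+AC(w+B)-C^2$. The $w_i$ are roots of this cubic, so
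\[
q_{j+3}=-2Bq_{j+2}-(B^2+AC)q_{j+1}-(ABC-C^2)q_j.
\]
It follows that
\begin{align}
36\,q_3&=a\,(21e_2^2-9e_1^2e_2-7e_1a),\label{q3}\\
72\,q_4&=a\,(2a^2-4e_1^3a+18e_1e_2a+12e_1^2e_2^2-27e_2^3).\label{q4}
\end{align}

Suppose that $a$ is odd. Then $e_2$ is even by \eqref{q4}, so $e_1$ is even by \eqref{q3}. The right side of \eqref{q4} is then congruent to $2$ modulo $4$, a contradiction. Suppose that $a$ is prime to $3$. Then $3\mid e_1$ by \eqref{q3}. The right side of \eqref{q4} is then congruent to $2a^3$ modulo $3$, again a contradiction.
\end{proof}

\begin{thm}\label{ththree}
Let $(X,\theta)$ be a very general complex Jacobian of dimension $n\geq 3$. The group of smoothable classes in $H^6(X,\Z)$ is $\Z\frac{\theta^3}{3!}$ if $n\leq 9$, and $\Z\theta^3$ if $n\geq 10$.
\end{thm}

\begin{proof}
Line bundles of class $2\theta$ or $3\theta$ are globally generated. By Bertini's theorem, $8\theta^3$ and $27\theta^3$ are smoothable, hence so is $\theta^3$. It remains to apply \eqref{Hodge} and Propositions~\ref{Pfaffian} and~\ref{six}.
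\end{proof}

\section{Cycles of low codimension}\label{secLow}

The goal of this section is the following proposition, stated in the setting of Section~\ref{setup}.

\begin{prop}\label{low}
If $c\in\{5,6,7,9,10,11\}$ and $n>3c$, then $a$ is even.
\end{prop}

\subsection{Reduction}

We take $r=\lfloor\frac{c+1}2\rfloor$, we write $v=v_2$, and we assume for a contradiction that $a$ is odd. For $j>r$, set $\zeta_j=\ch_j(\xi)=\ch_j(N)$. Define rational numbers $z_j$ and $z_{i,j}$ by
\[
f_*\zeta_j=z_j\theta_{c+j}\qquad\text{and}\qquad f_*(\zeta_i\zeta_j)=z_{i,j}\theta_{c+i+j}.
\]
We only use them in codimension at most $n$. By Proposition~\ref{Adams}\ref{Aa}, one has $z_{r+1}\in\Z$ and
\begin{equation}\label{zval}
v(z_j)\geq r+1-j,\qquad v(z_{i,j})\geq 2r+2-i-j.
\end{equation}
For $r<j\leq 2r+1$, formula \eqref{Newton} gives $g_j=(-1)^{j-1}(j-1)!\,z_j$. Hence \eqref{self} and \eqref{push} yield
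\begin{equation}\label{linear}
\tbinom{2c}{c}\,a(a-e_c)=\sum_{j=r+1}^c(-1)^{j-1}(j-1)!\,\tbinom{2c}{c-j}e_{c-j}\,z_j.
\end{equation}
If $e_2$ is even, then so is $e_c$, and the left side has valuation $\alpha(c)$. \emph{It therefore suffices to show that $e_2$ is even and that each term on the right side of \eqref{linear} has valuation greater than $\alpha(c)$.}

We will need an estimate for $T(E)=\sum_j\tau_j\theta_j$ when $r\in\{3,4\}$. Setting $b_4=0$ if $r=3$, we have
\[
\sum_j2^j\tau_j\frac{t^j}{j!}=\exp\Big(-b_1t+\frac{b_2}{3}\cdot\frac{t^2}{2}-\frac{b_4}{45}\cdot\frac{t^4}{4}\Big).
\]
In particular, $\tau_1=-b_1/2$ and $4\tau_2\equiv e_2\pmod 2$. If $e_2$ is even, Lemma~\ref{series}\ref{sb} shows that
\begin{equation}\label{tau}
v(\tau_2)\geq-1,\qquad v(\tau_4)\geq-3,\qquad v(\tau_6)\geq-4.
\end{equation}

When $b_1$ is even, the class $e^{b_1\theta/2}$ is integral. In this case, \eqref{RR} remains true with $T$ replaced by $\widehat T=e^{\ch_1/2}\,T$, which only involves the classes $\ch_{2j}$.

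\subsection{Codimensions $9$, $10$ and $11$}

Here $r=\alpha(c)+3$, and $e_2$ is even by Lemma~\ref{e2}. By \eqref{zval} and Legendre's formula, $v((j-1)!\,z_j)\geq r-\alpha(j-1)$. For $r<j\leq c$, this bound exceeds $\alpha(c)$ unless $j=8$, in which case it equals $\alpha(c)$. But $\binom{2c}{c-8}\in\{18,190,1540\}$ is even, so we are done.

\subsection{Codimension $5$}

Here $r=3$, and $e_2$ is even by Lemma~\ref{e2}. The right side of \eqref{linear} is $-60e_1z_4+24z_5$. Applying \eqref{RR} to $\eta=\xi$ in codimension $10$ gives $z_5-5b_1z_4\in\Z$, so $z_5\in\Z$. Applying it to $\eta=1$ in codimension $9$ gives $126a\tau_4-\frac{z_4}{120}\in\Z$, so $z_4$ is even by \eqref{tau}. Both terms are thus divisible by $8$.

\subsection{Codimension $6$}

Here $r=3$, and Lemma~\ref{e2} does not apply. By \eqref{RR} for $\eta=1$ in codimension $7$, one has $\frac72ab_1\in\Z$, so $b_1$ is even. Set $b=b_2$ and $w=z_8-\frac{z_{4,4}}{120}$. Apply \eqref{RR} with $\widehat T$ to $\eta=1$ and to $\eta=\xi$, and keep the components of even codimension. We find that the classes
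\begin{align*}
R&=e^{b\theta^2/24}\Big(a\theta_6-\frac{z_4}{120}\theta_{10}+\frac{z_6}{252}\theta_{12}-\frac{w}{240}\theta_{14}\Big),\\
R'&=e^{b\theta^2/24}\big(z_4\theta_{10}+z_6\theta_{12}+w\theta_{14}\big)
\end{align*}
are integral in codimension at most $14$. (The appearance of the same number $w$ in both is the weight $8$ case of the modularity of the Witten genus.) Their coefficients $R_k$ and $R'_k$ on $\theta_k$ include
\begin{align*}
R_{10}&=\tfrac{35}{8}ab^2-\tfrac1{120}z_4,\\
R_{12}&=\tfrac{385}{48}ab^3-\tfrac{11}{240}bz_4+\tfrac1{252}z_6,&R'_{12}&=\tfrac{11}2bz_4+z_6,\\
R_{14}&=\tfrac{35035}{2304}ab^4-\tfrac{1001}{5760}b^2z_4+\tfrac{13}{432}bz_6-\tfrac1{240}w,&R'_{14}&=\tfrac{1001}{48}b^2z_4+\tfrac{91}{12}bz_6+w.
\end{align*}
Eliminating $w$, $z_6$ and $z_4$, we get
\[
R'_{14}+240R_{14}-3731\,bR_{12}+18018\,b^2R_{10}=\tfrac{105105}{2}\,ab^4.
\]
Hence $b$ is even, and so is $e_2=b_1^2-b$. The integrality of $R'_{12}$ now shows that $z_6\in\Z$. The right side of \eqref{linear} is $-396e_2z_4+288e_1z_5-120z_6$. As $v(z_5)\geq-1$, its three terms have valuation at least $3$.

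\subsection{Codimension $7$}

Here $r=4$, and $e_2$ is even by Lemma~\ref{e2}. The right side of \eqref{linear} is $2184e_2z_5-1680e_1z_6+720z_7$. Applying \eqref{RR} to $\eta=\xi$ in codimensions $13$ and $14$ gives
\begin{equation}\label{z67}
z_6-\tfrac{13}{2}b_1z_5\in\Z\qquad\text{and}\qquad z_7-7b_1z_6+91\tau_2z_5\in\Z.
\end{equation}
If $z_5$ is even, then $v(z_6)\geq 0$ and $v(z_7)\geq0$ by \eqref{tau}. The three terms then have valuation at least $4$, and we are done. We assume from now on that $z_5$ is odd, and reach a contradiction in four steps.

\smallskip
\emph{Step 1: $b_1$ and $b_2$ are even.} By \eqref{RR} for $\eta=1$ in codimension $13$, one has $1716a\tau_6+\frac{z_6}{252}\in\Z$. Hence $v(z_6)\geq0$ by \eqref{tau}. By \eqref{z67}, the integer $b_1$ is even, and so is $b_2=b_1^2-e_2$.

\smallskip
\emph{Step 2: $v(z_{6,6})\geq 0$.} By \eqref{RR} with $\widehat T$, there are integers $I_k$ such that
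\[
f_*\big(\ch(\xi)\widehat T(\xi)\big)=\widehat T(-E)\sum_{k\geq12}I_k\theta_k.
\]
The coefficients of $\widehat T(-E)$ vanish in odd codimension. Since $b_2$ is even, they satisfy the bounds \eqref{tau}, by the same proof. Moreover, $\binom k4$ for $16\leq k\leq19$ and $\binom k6$ for $18\leq k\leq 19$ are divisible by $4$. Comparing coefficients in codimension at most $19$, we see that the numbers
\[
z_7,\quad z_8,\quad z_9,\quad z_{10},\quad z_{11}+\tfrac{1}{252}z_{5,6},\quad z_{12}+\tfrac1{252}z_{6,6}
\]
have valuation at least $-1$. Hence $v(g_j)\geq3$ for $5\leq j\leq 8$, and $v(g_9)\geq 5$. By \eqref{Newton},
\begin{align*}
g_{10}&=-9!\,z_{10}+288z_{5,5},\\
g_{11}&=10!\,\big(z_{11}+\tfrac1{252}z_{5,6}\big)-17280z_{5,6},\\
g_{12}&=-11!\,\big(z_{12}+\tfrac1{252}z_{6,6}\big)+17280z_{5,7}+165600z_{6,6}.
\end{align*}
In view of \eqref{zval}, all the terms on the right have valuation at least $5$, except possibly $165600z_{6,6}$. Now $c_{12}(N)=0$, so \eqref{push} reads
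\[
\tbinom{19}{7}ae_{12}+\sum_{j=5}^{12}\tbinom{19}{12-j}e_{12-j}\,g_j=0.
\]
The integers $\binom{19}{l}$ with $4\leq l\leq7$ are divisible by $4$, and $v(e_{12})\geq3$ by Lemma~\ref{series}\ref{sb}. It follows that $v(g_{12})\geq5$. As $v(165600)=5$, we conclude that $v(z_{6,6})\geq0$.

\smallskip
\emph{Step 3: $v(z_{5,7})\geq-1$.} Let $y\in H^{10}(Y,\Z)$ be a lift of $\zeta_5$. By \eqref{Steenrod},
\[
f_*(y^2)\equiv\sum_{j=1}^5f_*\big(\Sq^{10-2j}(y)\,c_j(N)\big)\pmod 2.
\]
For $1\leq j\leq4$, the group $H^{2j}(Y,\Z)$ is torsion-free and $c_j(N)=e_jf^*\theta_j$ is even. The term with $j=5$ is the reduction of the class $f_*(y\,c_5(N))=e_5z_5\theta_5\theta_{12}+24z_{5,5}\theta_{17}$, which is also even. So $z_{5,5}$ is even. Applying \eqref{RR} with $\widehat T$ to $\eta=\xi^2$ in codimension $19$ gives
\[
2z_{5,7}+z_{6,6}+\tfrac{171}{12}b_2z_{5,5}\in\Z.
\]
The claim follows from Steps 1 and 2.

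\smallskip
\emph{Step 4: conclusion.} By \eqref{self}, the codimension $7$ component of $f^*c(E)\,c(\xi)$ is $af^*\theta_7$. Multiplying this identity by $\zeta_5$ and pushing it forward, we obtain
\[
\tbinom{19}{7}(a-e_7)z_5=24\cdot171\,e_2z_{5,5}-120\cdot19\,e_1z_{5,6}+720z_{5,7}.
\]
The left side has valuation $v(50388)=2$. The right side has valuation at least $3$, by Steps 1 and 3 and \eqref{zval}. This contradiction completes the proof of Proposition~\ref{low}.\qed

\subsection{Hartshorne's range}

\begin{thm}\label{th3c}
Let $(X,\theta)$ be a very general complex Jacobian of dimension $n$. If $c\geq2$ and $n>3c$, the class of every smooth subvariety of codimension $c$ of $X$ is an even multiple of $\frac{\theta^c}{c!}$.
\end{thm}

\begin{proof}
For $c\leq 11$, apply Theorem~\ref{thpower}, Proposition~\ref{six} or Proposition~\ref{low}. For $c=12,13,14,15$, the right side of \eqref{bound} equals $36,40,42,46$ respectively, which is at most $3c+1$. For $c\geq16$, one has $4\log_2(c+1)\leq c+1$. Theorem~\ref{thlog} thus covers all $c\geq12$.
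\end{proof}

\end{document}
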